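# Sharp Detection Boundaries for Change-Points in Evolutionary Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how small a break, or a local loss of smoothness, in the spectrum of a locally stationary series can be and still be detected when its date and frequency are unknown. We find the minimax boundary together with its exact constant. If the spectrum is $\theta$-Hölder in time under the null hypothesis and the jump is $\beta$-Hölder in frequency, the boundary for breaks has order $(\log T/T)^{1/(2+1/\theta+1/\beta)}$. This exceeds the rate given by Casini and Perron, which turns out to be the rate for changes that fill a frequency band of fixed width. We also settle their conjecture on pooling across frequencies, both for finitely many frequencies and for bands. One multiscale test attains these boundaries. It uses only the two parameters that define the null hypothesis, and it allows nonlinear, non-Gaussian data with finitely many moments.

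## 1 Introduction

Much of change-point analysis assumes stationarity between breaks; see Preuss et al. (2015) for a frequency-domain treatment. In a locally stationary model (Dahlhaus, 1997) the spectrum drifts, and a test for breaks has to tolerate that drift. The analogous regression problem was studied by Müller (1992) and Spokoiny (1998), and by Wu and Zhou (2019) under nonstationary errors. Last and Shumway (2008) and Ng et al. (2026) proposed procedures for piecewise locally stationary series. Bibinger et al. (2017) found the minimax rate for jumps in volatility.

The closest work is Casini and Perron (2024), henceforth CP. They test a spectrum that is $\theta$-Hölder in time against a fall in regularity to $\theta'<\theta$ at an unknown date and frequency, where $\theta'=0$ is a break. Their Theorems 4.1–4.2 give the minimax rate as $(\log T/T)^{1/p}$ with $p=(2\theta+1)/(\theta-\theta')$, up to a constant. They conjecture that the boundary is lower when several frequencies change at once.

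We show that the boundary depends on how the change is spread over frequencies, and we compute it exactly. For a change that is $\beta$-Hölder in frequency, it equals an explicit constant times $(\log T/T)^{1/(p+1/\beta)}$. This holds for every $\theta\in(0,1]$, $\theta'\in[0,\theta)$ and $\beta>0$. Pooling finitely many frequencies improves the constant and leaves the rate unchanged. Pooling a band of width $w$ gives the order $(\log T/(Tw))^{1/p}$. The rate of CP therefore requires a band of fixed width, and it cannot be improved even if all frequencies change.

Exact constants in sup-norm testing were obtained in Gaussian white noise by Lepski and Tsybakov (2000), Dümbgen and Spokoiny (2001) and Datta and Sen (2018). Brutsche and Riepl (2026) obtained one for testing constant volatility with independent Gaussian increments. Our problem differs in that the null is an entire Hölder ball, the data are dependent, and the search covers both time and frequency. The asymptotic equivalence theorem of Butucea et al. (2024) requires Gaussian data and much smoother spectra, so we argue directly. Exponents combining time and frequency smoothness appear in the estimation theory of Neumann and von Sachs (1997).

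Several of our tools are borrowed. Scale-dependent penalties come from Dümbgen and Spokoiny (2001), and kernels derived from a closest pair of convex sets from Donoho (1994). The clipped exponential bound is in the spirit of Catoni (2012). Walther and Perry (2020) use self-normalized scans, and Köhne and Mies (2025) explain why Gaussian calibration of multiscale statistics is fragile. Our bounds for quadratic forms follow Liu and Wu (2010). The truncated second moment method is standard (Ingster and Suslina, 2003).

Section 2 describes the model and the hypotheses. Section 3 constructs the test and bounds its type I error. Section 4 gives the boundaries, and Section 5 concludes. All proofs are in the Appendix.

## 2 Statistical Setting and Testing Problems

For $s=j+s'$ with $j$ an integer and $s'\in(0,1]$, let
$$[v]_s=\sup_{x\ne y}\frac{|v^{(j)}(x)-v^{(j)}(y)|}{|x-y|^{s'}}.$$
For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm.

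### 2.1 Locally Stationary Processes

Fix $\theta\in(0,1]$ and positive constants $D,\bar f,q,\gamma,K$ with
$$q>4,\qquad \gamma q>\max\{2,1/\theta\},\qquad K\ge 2\sqrt{\pi\bar f}\,\|\mathscr N(0,1)\|_q. \tag{2.1}$$
The last inequality only ensures that the model contains Gaussian white noise with spectrum $\bar f$.

The observations $X_t=X_{t,T}$, $1\le t\le T$, are centered $L^q$ functions of an i.i.d. sequence $(e_i)_{i\in\mathbb Z}$. A superscript $\{i\}$ means that $e_i$ has been replaced by an independent copy. Following Wu (2005), put $\delta_j=\max_t\|X_t-X_t^{\{t-j\}}\|_q$.

**Assumption 2.1.** $\sum_{j\in\mathbb Z}(1+|j|)^\gamma\delta_j\le K$.

A spectrum is a function $f(u,\omega)\in[0,\bar f]$, $u\in[0,1]$, that is measurable, even and $2\pi$-periodic in $\omega$. For a block $B$ of $n$ consecutive dates, let $\Sigma_B$ be the covariance matrix of $(X_t)_{t\in B}$. Let $\Gamma_n(u)$ be the $n\times n$ matrix with entries $\int_{-\pi}^{\pi}f(u,\omega)e^{\mathrm i\omega(s-t)}d\omega$, and put
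$$\operatorname{osc}_Bf=\sup_\omega\max_{u,u'\in B/T}|f(u,\omega)-f(u',\omega)|.$$

**Assumption 2.2** (on an interval $\mathcal U$). Whenever $B/T\subset\mathcal U$ and $u\in B/T$,
$$\|\Sigma_B-\Gamma_n(u)\|\le \log T\,\{(n/T)^\theta+\operatorname{osc}_Bf\}.$$

For example, Assumption 2.2 holds for large $T$ if $X_t=\sum_ja(t/T,j)\varepsilon_{t-j}$, where $\varepsilon_t$ is a possibly nonlinear white noise and $\sum_j(\|a(\cdot,j)\|_\infty+[a(\cdot,j)]_\theta)<\infty$. The factor $\log T$ may be replaced by any smaller sequence that diverges. We do not require $f$ to be bounded away from zero.

### 2.2 The Testing Problems

As in CP, let $\boldsymbol F(\theta,D)$ be the set of functions $g$ with $\sup_\omega[g(\cdot,\omega)]_\theta\le D$. The null hypothesis is
$$\mathcal H_0:\quad\text{Assumption 2.1 holds, Assumption 2.2 holds on }[0,1],\text{ and } f\in\boldsymbol F(\theta,D).$$

Two kinds of change are considered.

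* **Case (i), a break:** $\theta'=0$ and $\rho(x)=\mathbf 1\{x>0\}$.
* **Case (ii), a loss of smoothness:** $0<\theta'<\theta$ and $\rho(x)=a_+x_+^{\theta'}+a_-x_-^{\theta'}$ for a fixed $(a_+,a_-)\ne(0,0)$.

**Definition 2.1.** Fix $\eta\in(0,1/4)$. A process has a *change with profile $\Delta$* if Assumption 2.1 holds and, for some $\lambda\in[\eta,1-\eta]$, Assumption 2.2 holds on $[\lambda-\eta,\lambda]$ and on $(\lambda,\lambda+\eta]$, and
$$f(u,\omega)=g(u,\omega)+\Delta(\omega)\rho(u-\lambda)\quad\text{for }|u-\lambda|\le\eta,\qquad g\in\boldsymbol F(\theta,D).$$
The profile $\Delta$ is even and $2\pi$-periodic.

Further changes outside this neighborhood are allowed. In case (i) this is the alternative of CP, with the break kept away from other breaks and from the ends of the sample. In case (ii) CP use a condition on difference quotients, whereas we keep the additive form.

Some restriction on $\Delta$ is indispensable, since a change on a null set of frequencies leaves the covariances unaltered. We study three alternatives.

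* $\mathcal H_1(b)$: a change with $[\Delta]_\beta\le L$ and $\|\Delta\|_\infty\ge b$.
* $\mathcal H_1^{(k)}(b)$: a change with $[\Delta]_\beta\le L$ and $|\Delta|\ge b$ at $k$ points of $[\eta,\pi-\eta]$ that are at least $\eta$ apart. Here $k$ is fixed and $(k+1)\eta<\pi$.
* $\mathcal H_1^{\rm band}(b)$: a change for which $\Delta$ or $-\Delta$ is at least $\max\{b,\eta\|\Delta\|_\infty\}$ on some interval of length $w_T$ in $[0,\pi]$.

Let $\operatorname{err}_T(\psi,b)$ be the sum of the maximal type I and type II errors of a test $\psi$. We call $b_T^*$ the *sharp boundary, attained by $\psi^*$*, if for every $\epsilon\in(0,1)$
$$\inf_\psi\operatorname{err}_T(\psi,(1-\epsilon)b_T^*)\to1\qquad\text{and}\qquad\operatorname{err}_T(\psi^*,(1+\epsilon)b_T^*)\to0 .$$

## 3 A Multiscale Test and Its Behavior Under the Null Hypothesis

### 3.1 The Test Statistic

Let $J=\lceil e^{\sqrt{\log T}}\rceil$ and $G_T=\lceil\log\log T\rceil$. For $n\in\{1,2,4,\dots\}$ put $m=\lceil n/J\rceil$, $N=n+2m$ and $h=JN/T$. A *scale* is a pair $(n,w)$ with $w\in\{\pi,\pi/2,\pi/4,\dots\}$ such that
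$$h\le1,\qquad (\log T)^{-1}\le Th^{2\theta+1}w\le(\log T)^2. \tag{3.1}$$

Given a scale, cut the sample into slots $\{(s-1)N+1,\dots,sN\}$. Let $B_s$ be the middle $n$ dates of slot $s$. Cut $(0,\pi]$ into bands $\Pi_c=((c-1)w,cw]$, and define
$$I_{B}(\omega)=\frac1{2\pi n}\Big|\sum_{t\in B}X_te^{-\mathrm i\omega t}\Big|^2,\qquad Y_{s,c}=\sqrt{\frac n{2\pi w}}\int_{\Pi_c}I_{B_s}(\omega)\,d\omega .$$

A *probe* consists of the following:

* a scale, and bands $c_1<\dots<c_\ell$ with $\ell\le G_T$;
* an $A\times\ell$ matrix $M$ with $A\le G_T$ and zero column sums, whose entries are fractions with numerator and denominator at most $G_T$ in modulus;
* an integer $a_0\ge0$ with $(a_0+A)h\le1$.

For a vector $x$ with zero sum, let
$$\|x\|_*=\sup\Big\{\sum_ax_av_a:\ |v_a-v_{a'}|\le|a-a'|^\theta\ \text{for all }a,a'\Big\}.$$
For $j=1,\dots,J$ define
$$Z_j=\sqrt{\frac{\log T}J}\Big(\sum_{a=0}^{A-1}\sum_{i=1}^\ell M_{ai}Y_{(a_0+a)J+j,\,c_i}-\sqrt{\frac{nw}{2\pi}}\,Dh^\theta\sum_{i=1}^\ell\|M_{\cdot i}\|_*\Big).$$
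The subtracted term bounds the contrast that a null spectrum can produce. The $Z_j$ are $J$ interleaved versions of one contrast, computed from disjoint data.

Let $\chi(x)=y-y^2/2$, where $y=\max\{-1,\min\{x,1\}\}$, and set $\Lambda=\sum_{j=1}^J\chi(Z_j)$. The quadratic part of $\chi$ replaces a variance estimate. With $c_0=0$, let
$$d_i=\min\{c_i-c_{i-1},\ \pi/w+1-c_i\}.$$
The test is
$$\psi^*=\mathbf 1\Big\{\max_{\text{probes}}\Big(\Lambda-\log(1/h)-\sum_{i=1}^\ell\log d_i\Big)>\sqrt{\log T}\Big\}. \tag{3.2}$$
A band carries little penalty if it is close to the preceding band, to $0$ or to $\pi$. The test depends on $(\theta,D)$ and on no other parameter.

### 3.2 The Type I Error

**Theorem 3.1.** $\sup_{\mathcal H_0}\mathbb P(\psi^*=1)\to0$.

## 4 Consistency and the Minimax Boundary

Put $\tau=1/(\theta-\theta')$ and $p=(2\theta+1)\tau$. Define
$$\kappa_1=\inf\Big\{\int_{\mathbb R} r^2:[\rho-r]_\theta\le1\Big\},\qquad \kappa_2=\inf\Big\{\int_{\mathbb R}|\phi|^p:\phi(0)=1,\ [\phi]_\beta\le1\Big\},$$
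and
$$\mathcal C=\frac{\kappa_1(2D)^{2-p}}{4\pi\bar f^2}.$$
Both infima are finite and positive. Lemma A.3 gives
$$\kappa_1=\frac{\theta^2}{2(\theta+1)(2\theta+1)}\ \text{ for breaks},\qquad \kappa_2=\frac{2\,\Gamma(1+1/\beta)\Gamma(p+1)}{\Gamma(p+1+1/\beta)}\ \text{ for }\beta\le1. \tag{4.1}$$

The results below have a common form. A change is detectable when its energy $\mathcal C\,T\int_0^\pi|\Delta|^p$ exceeds the logarithm of the number of positions that it could occupy.

### 4.1 A Change at One Unknown Frequency

For $\mu>0$ let
$$b_T(\mu)=\left(\frac{\mu\,L^{1/\beta}}{(p+1/\beta)\,\mathcal C\,\kappa_2}\cdot\frac{\log T}T\right)^{1/(p+1/\beta)}.$$

**Theorem 4.1.** Let $\beta>\gamma$ and $L>0$. The sharp boundary for testing $\mathcal H_0$ against $\mathcal H_1(b)$ is
$$b_T(\mu_1),\qquad \mu_1=\tau+\max\{\tau,1/\beta\},$$
and it is attained by $\psi^*$. The lower bound already holds for Gaussian processes.

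Every $\beta>0$ is covered by a suitable choice of $(\gamma,q)$ in (2.1). Since $\psi^*$ does not use $\theta',\rho,\beta,L$ or $\bar f$, adapting to them costs nothing, even in the constant. For a break with $\theta=\beta=1$ the boundary is
$$\big(96\pi\,DL\bar f^2\log T/T\big)^{1/4}.$$

The maximum in $\mu_1$ reflects two competing locations. A change at an interior frequency has many possible positions. A change at $0$ or $\pi$ has far fewer, but it carries half the energy because the spectrum is even. When $\beta>\theta-\theta'$, the frequencies $0$ and $\pi$ are the hardest.

CP assume two derivatives in frequency. For breaks with $\theta=1$ and $\beta=2$, Theorem 4.1 gives the exponent $2/7$, against their $1/3$. Our least favorable processes have the representation in their Definition 2.1, with transfer functions whose first two frequency derivatives are uniformly bounded. Their rate is therefore unattainable at a single frequency when time variation is restricted only through $\boldsymbol F(\theta,D)$, as it is in their lower bound. No finite amount of frequency smoothness restores it. Their Theorem 4.2 is stated under a bandwidth condition that fails for fixed $D$: its first term equals $1/D$ at the prescribed bandwidth.

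### 4.2 Pooling Across Frequencies

**Theorem 4.2.** Let $\beta>\gamma$ and $L>0$. The sharp boundary for testing $\mathcal H_0$ against $\mathcal H_1^{(k)}(b)$ is $b_T(\tau/k+1/\beta)$, and it is attained by $\psi^*$.

**Theorem 4.3.** Let $w_T=T^{-\mathsf w+o(1)}$ with $0\le\mathsf w<1/(1+p\gamma)$, and put
$$b_T^{\rm band}=\left(\frac{\log(Tw_T^{-2\theta})}{(2\theta+1)\,\mathcal C\,Tw_T}\right)^{1/p}.$$

(i) If $w_T\to0$, then $b_T^{\rm band}$ is the sharp boundary against $\mathcal H_1^{\rm band}(b)$, and it is attained by $\psi^*$.

(ii) If $w_T$ is a constant in $(0,\pi]$, the same holds within the class of Gaussian processes. Over the full class the lower bound is unchanged, and $\operatorname{err}_T(\psi^*,Cb_T^{\rm band})\to0$ for some constant $C$.

Pooling thus lowers the boundary, as CP conjectured. However, the starting point is the boundary of Theorem 4.1, and their rate is the limit of what pooling can achieve. For $w_T=\pi$ the least favorable observations are independent Gaussian variables. Part (ii) therefore also gives the exact constant for the basic Gaussian form of the volatility jump problem of Bibinger et al. (2017).

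## 5 Conclusions

We have determined the exact minimax boundary for breaks and local losses of smoothness in an evolutionary spectrum. The change may occur at one frequency, at finitely many, or on a band, and one test is optimal throughout.

Some questions remain open. For a band of fixed width and non-Gaussian data we obtain only the rate, because fourth cumulants then enter the variance. We do not treat a growing number of scattered frequencies, and we do not claim that (2.1) is minimal. The test is designed for asymptotic optimality, and we make no claim about its finite-sample performance.

## References

Bibinger, M., Jirak, M., Vetter, M. (2017). Nonparametric change-point analysis of volatility. *Ann. Statist.* 45.

Brutsche, J., Riepl, L. (2026). Sharp adaptive nonparametric testing for constant volatility. arXiv:2604.25668.

Butucea, C., Meister, A., Rohde, A. (2024). Asymptotic equivalence of locally stationary processes and bivariate white noise. arXiv:2410.05751.

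Casini, A., Perron, P. (2024). Change-point analysis of time series with evolutionary spectra. *J. Econometrics* 242. Numbering follows arXiv:2106.02031.

Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré Probab. Statist.* 48.

Dahlhaus, R. (1997). Fitting time series models to nonstationary processes. *Ann. Statist.* 25.

Datta, P., Sen, B. (2018). Optimal inference with a multidimensional multiscale statistic. arXiv:1806.02194.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Ann. Statist.* 22.

Dümbgen, L., Spokoiny, V. (2001). Multiscale testing of qualitative hypotheses. *Ann. Statist.* 29.

Ingster, Yu. I., Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer.

Köhne, J., Mies, F. (2025). At the edge of Donsker's theorem: asymptotics of multiscale scan statistics. arXiv:2506.05112.

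Last, M., Shumway, R. (2008). Detecting abrupt changes in a piecewise locally stationary time series. *J. Multivariate Anal.* 99.

Lepski, O., Tsybakov, A. (2000). Asymptotically exact nonparametric hypothesis testing in sup-norm and at a fixed point. *Probab. Theory Related Fields* 117.

Liu, W., Wu, W. B. (2010). Asymptotics of spectral density estimates. *Econometric Theory* 26.

Müller, H.-G. (1992). Change-points in nonparametric regression analysis. *Ann. Statist.* 20.

Neumann, M. H., von Sachs, R. (1997). Wavelet thresholding in anisotropic function classes and application to adaptive estimation of evolutionary spectra. *Ann. Statist.* 25.

Ng, W. L., Tang, X., Cheung, M. L., Gao, J., Yau, C. Y., Dette, H. (2026). Inference for multiple change-points in piecewise locally stationary time series. arXiv:2601.07400.

Preuss, P., Puchstein, R., Dette, H. (2015). Detection of multiple structural breaks in multivariate time series. *J. Amer. Statist. Assoc.* 110.

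Spokoiny, V. (1998). Estimation of a function with discontinuities via local polynomial fit with an adaptive window choice. *Ann. Statist.* 26.

Walther, G., Perry, A. (2020). Calibrating the scan statistic: finite sample performance vs. asymptotics. arXiv:2008.06136.

Wu, W., Zhou, Z. (2019). Multiscale jump testing and estimation under complex temporal dynamics. arXiv:1909.06307.

Wu, W. B. (2005). Nonlinear system theory: another look at dependence. *Proc. Natl. Acad. Sci. USA* 102.

## Mathematical Appendix

The positive constants $C$ and $\epsilon_0$ do not depend on $T$ and may change from line to line. The symbol $\mathfrak l_T$ denotes a fixed power of $\log T$, which may also change. Note that $J=T^{o(1)}$ and that $\mathfrak l_T=o(J^\epsilon)$ for every $\epsilon>0$.

### A.1 Preliminary Lemmas

**Lemma A.1.** Let $B$ be a block of length $n$. Let $U_t,V_t$, $t\in B$, be centered functions of $(e_i)$ whose dependence coefficients have sums $\Theta_U,\Theta_V$. Let $Q$ be symmetric, with rows of Euclidean norm at most $\varrho$.

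(i) $\|\sum_tx_tU_t\|_q\le C\Theta_U|x|$.

(ii) $\|U^\top QV-\mathbb E\,U^\top QV\|_{q/2}\le C\sqrt n\,\varrho\,\Theta_U\Theta_V$.

(iii) Under Assumption 2.1, if $\mathcal G$ is generated by the $e_i$ within distance $m$ of $B$, then
$$\|X_B^\top QX_B-\mathbb E(X_B^\top QX_B\mid\mathcal G)\|_{q/2}\le C\sqrt n\,\varrho\,m^{-\gamma}.$$

*Proof.* Let $q'\ge2$ and $\mathcal I\subset\mathbb Z$, and let $F\in L^{q'}$ be a function of $(e_i)$. Reveal the $e_i$, $i\in\mathcal I$, one at a time. The inequalities of Burkholder and Minkowski give
$$\|F-\mathbb E(F\mid e_i,\ i\notin\mathcal I)\|_{q'}^2\le C\sum_{i\in\mathcal I}\|F-F^{\{i\}}\|_{q'}^2. \tag{A.1}$$
Part (i) follows from (A.1) and Young's convolution inequality.

For $F=U^\top QV$ we have $F-F^{\{i\}}=(U-U^{\{i\}})^\top QV+(U^{\{i\}})^\top Q(V-V^{\{i\}})$. By Hölder's inequality and (i),
$$\|F-F^{\{i\}}\|_{q/2}\le C\varrho\sum_{t\in B}(\Theta_V\delta^U_{t-i}+\Theta_U\delta^V_{t-i}).$$
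Now (A.1) and Young's inequality give (ii). In (iii) only lags larger than $m$ occur, and their coefficients sum to at most $Km^{-\gamma}$. $\square$

Let $\widetilde Y_{s,c}$ be the conditional expectation of $Y_{s,c}$ given the $e_i$ in slot $s$. Define $\widetilde Z_j$ and $\widetilde\Lambda$ by using $\widetilde Y$ in place of $Y$. Different slots give independent variables, so $\widetilde Z_1,\dots,\widetilde Z_J$ are independent. Conditioning preserves means and does not increase centered moments.

Let $u_s=\min B_s/T$. Let $f_c(u)$ be the average over $\Pi_c$ of $F_n*f(u,\cdot)$, where $F_n$ is the Fejér kernel with integral one.

**Lemma A.2.** Let Assumption 2.1 hold, and put $Y=\sum_ix_iY_{s,c_i}$.

(i) $\|Y-\mathbb EY\|_{q/2}\le C|x|$.

(ii) If Assumption 2.2 applies to $B_s$, then
$$\mathbb EY_{s,c}=\sqrt{nw/2\pi}\,\big\{f_c(u_s)+O\big(\log T\,[(n/T)^\theta+\operatorname{osc}_{B_s}f]\big)\big\}.$$

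(iii) Uniformly over processes, with probability tending to one, $|\Lambda-\widetilde\Lambda|\le1$ for all probes.

(iv) Let $x$ be fixed and $\|\Sigma_{B_s}\|\le2\pi\bar f+o(1)$. If $w\to0$ or the process is Gaussian, then $\operatorname{Var}Y\le(\bar f^2+o(1))|x|^2$.

*Proof.* We have $Y=X_B^\top QX_B$, where $B=B_s$ and
$$Q_{tt'}=\sqrt{\frac n{2\pi w}}\,\frac1{2\pi n}\sum_ix_i\int_{\Pi_{c_i}}\cos(\omega(t-t'))\,d\omega .$$
By Parseval's identity, each row has squared norm at most $|x|^2/(8\pi^2n)$. Lemma A.1(ii) gives (i). Part (ii) follows from $|\mathbb EI_B-F_n*f(u,\cdot)|\le\|\Sigma_B-\Gamma_n(u)\|/(2\pi)$.

For (iii), Lemma A.1(iii) gives $\|Y_{s,c}-\widetilde Y_{s,c}\|_{q/2}\le Cm^{-\gamma}$. A scale has at most $\pi J/(hw)$ pairs $(s,c)$. By (3.1),
$$m\ge \frac{Th}{3J^2}\ge T^{-o(1)}h^{-2\theta}w^{-1},\qquad hw\le T^{-1/(2\theta+1)+o(1)}.$$
Hence Markov's inequality and (2.1) yield
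$$\mathbb P\Big(\max_{s,c}|Y_{s,c}-\widetilde Y_{s,c}|>1/J\Big)\le T^{o(1)}h^{\theta\gamma q-1}w^{\gamma q/2-1}=O(T^{-\epsilon_0}).$$
There are $O(\log^2T)$ scales, and $\chi$ is 2-Lipschitz. So with probability tending to one, $|\Lambda-\widetilde\Lambda|\le2G_T^3\sqrt{\log T/J}$ for all probes.

For (iv), in the Gaussian case
$$\operatorname{Var}Y=2\operatorname{tr}(Q\Sigma_B)^2\le2\|\Sigma_B\|^2\|Q\|_F^2\le(\bar f^2+o(1))|x|^2.$$
In general fix $m'$ and put $X'_t=\mathbb E(X_t\mid e_i,\ |i-t|\le m')$. By (A.1), the dependence coefficients of $X-X'$ are at most $\min\{2\delta_j,Cm'^{-\gamma}\}$. Their sum tends to zero as $m'\to\infty$, uniformly under Assumption 2.1. By Lemma A.1, replacing $X$ by $X'$ changes both the standard deviation of $Y$ and $\|\Sigma_B\|^{1/2}$ by a quantity that vanishes as $m'\to\infty$.

The fourth cumulants of $X'$ are bounded, and they vanish unless the four dates lie within $6m'$ of each other. Their contribution to the variance is $O(m'^3n\max Q_{tt'}^2)=O(m'^3w)$. The remaining term is bounded as in the Gaussian case. Let $T\to\infty$ and then $m'\to\infty$. $\square$

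Fix a smooth even function $\Xi$ with $\mathbf 1_{[-1,1]}\le\Xi\le\mathbf 1_{[-2,2]}$, and put $\Xi_R=\Xi(\cdot/R)$. If $\int W=0$, write $\|W\|_\star=\sup_{[v]_\theta\le1}\int Wv$.

**Lemma A.3.** The constants $\kappa_1,\kappa_2$ lie in $(0,\infty)$, and (4.1) holds. Moreover, let $\epsilon>0$.

(i) For each $z\in\mathbb R$ there is a continuous, compactly supported $W$ that vanishes near $0$ and satisfies $\int W=0$ and
$$z\int W\rho-\|W\|_\star-\tfrac12\int W^2\ge\tfrac12\kappa_1|z|^p-\epsilon .$$

(ii) For each even $\phi\in C_c^\infty$ there are $R$ and a compactly supported $r(x,y)$, even and smooth in $y$, with the following properties. It vanishes when $y$ is farther than $\epsilon$ from the support of $\phi$, and
$$\iint r^2\le\kappa_1\int|\phi|^p+\epsilon,\qquad\|\phi\|_\infty[(1-\Xi_R)\rho]_\theta\le\epsilon .$$
The function $v(x,y)=\phi(y)\Xi_R(x)\rho(x)-r(x,y)$ satisfies $\sup_y[v(\cdot,y)]_\theta\le1+\epsilon$ and $\sup_y[\partial_y^jv(\cdot,y)]_\theta<\infty$ for all $j$.

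(iii) There is an even $\phi\in C_c^\infty$ with $\phi(0)=1$, $[\phi]_\beta\le1$ and $\int|\phi|^p\le\kappa_2+\epsilon$.

*Proof.* By homogeneity, $[(1-\Xi_R)\rho]_\theta=O(R^{\theta'-\theta})$. So $r=\Xi_R\rho$ is feasible for large $R$, and $\kappa_1<\infty$. For any $r$ put $r^z(x)=\operatorname{sgn}(z)|z|^{\tau\theta}r(x/|z|^\tau)$ and $r^0=0$. For $z\neq0$,
$$[z\rho-r^z]_\theta=[\rho-r]_\theta,\qquad\int(r^z)^2=|z|^p\int r^2. \tag{A.2}$$

(i) Let $v_R$ be the projection of $z\rho$ on the closed convex set $\{[v]_\theta\le1\}$ in $L^2[-R,R]$. Put $W=(z\rho-v_R)\mathbf 1_{[-R,R]}$. The projection inequality gives $\int W=0$ and $\|W\|_\star=\int Wv_R$. The left side of (i) therefore equals $\frac12\int W^2$.

This quantity increases with $R$. The $v_R$ are equicontinuous and locally bounded, so along a subsequence they converge locally uniformly. By Fatou's lemma and (A.2), the limit of $\int W^2$ is $\kappa_1|z|^p$. It is positive for $z\neq0$ because $\rho$ is not $\theta$-Hölder at $0$. Finally, the left side of (i) is $L^2$-continuous on mean-zero functions supported in $[-R,R]$. So $W$ can be approximated by a function of the required kind.

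(ii) Take $r_0$ nearly optimal for $\kappa_1$. It is bounded, since it is locally bounded, square integrable, and uniformly continuous on $|x|\ge1$. Put $r_*=\Xi_{R_0}r_0$. Then
$$\rho-r_*=\Xi_{R_0}(\rho-r_0)+(1-\Xi_{R_0})\rho .$$
On the support of $\Xi_{R_0}$ we have $|\rho-r_0|=O(R_0^{\theta'})$. Hence $[\rho-r_*]_\theta\le1+O(R_0^{\theta'-\theta})$.

Let $\mathcal M$ denote convolution in $y$ with a narrow, even, nonnegative mollifier, and set
$$r(x,y)=\mathcal M\big(r_*^{\phi(\cdot)}(x)\big)(y)+(\phi-\mathcal M\phi)(y)\,r_*(x).$$
Then $\phi\rho-r=\mathcal M(\phi\rho-r_*^{\phi})+(\phi-\mathcal M\phi)(\rho-r_*)$. Averaging increases neither the Hölder bound in $x$ nor the $L^2$ norm, and derivatives in $y$ fall on the mollifier or on $\phi$. By (A.2), all the claims follow on taking $R_0$ large, the mollifier narrow and $R$ large.

(iii) Suppose $[\phi]_\beta\le1$ and $\int|\phi|^p\le C$. Taylor approximation on unit intervals shows that $\phi$ and its derivatives of order less than $\beta$ are uniformly bounded. Such functions are equicontinuous, which gives $\kappa_2>0$. Finiteness is clear.

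Take a nearly optimal $\phi$ and symmetrize it, which is allowed by convexity. By Leibniz's rule, $[\Xi_R\phi]_\beta\le1+o(1)$ as $R\to\infty$. Mollify $\Xi_R\phi$ and rescale both axes by factors close to one.

It remains to prove (4.1). For a break, any feasible $r$ has $r(x)-r(-x)\ge1-(2x)^\theta$ for $x>0$. Hence
$$\int r^2\ge\tfrac14\int_0^1(1-y^\theta)^2dy.$$
Equality holds when $\rho-r=\frac12+\frac12\operatorname{sgn}(x)\min\{1,|2x|^\theta\}$, which is feasible by concavity. For $\beta\le1$, the minimizer for $\kappa_2$ is $(1-|y|^\beta)_+$. $\square$

### A.2 Proof of Theorem 3.1

Fix a probe. Under $\mathcal H_0$ we have $[f_c]_\theta\le D$, because $F_n$ is a probability density. For fixed $j$ the points $u_{(a_0+a)J+j}$ have spacing $h$. Thus
$$\Big|\sum_aM_{ai}f_{c_i}(u_{(a_0+a)J+j})\Big|\le Dh^\theta\|M_{\cdot i}\|_*. \tag{A.3}$$
Also $n/T\le h/J$, and (3.1) gives $\sqrt{nw}\,h^\theta\le\log T/\sqrt J$. By Lemma A.2(i)–(ii), uniformly over probes,
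$$-\mathfrak l_TJ^{-1}\le\mathbb E\widetilde Z_j\le\mathfrak l_TJ^{-1-\theta},\qquad\|\widetilde Z_j\|_{q/2}\le\mathfrak l_TJ^{-1/2}.$$

Let $\bar q=\min\{3,q/2\}>2$. Since $e^{x-x^2/2}=1+x+O(|x|^3)$ near zero and $\chi$ is bounded, $e^{\chi(x)}\le1+x+C|x|^{\bar q}$ for all $x$. By independence,
$$\mathbb Ee^{\widetilde\Lambda}\le\exp\big(\mathfrak l_TJ^{-\theta}+\mathfrak l_TJ^{1-\bar q/2}\big)\le2$$
for large $T$. So the probability that $\widetilde\Lambda$ exceeds its penalty by more than $\sqrt{\log T}-1$ is at most
$$2e^{1-\sqrt{\log T}}\,h\prod_id_i^{-1}.$$

We now sum over probes. There are at most $1/h$ values of $a_0$. Summing $d_i^{-1}$ over $c_i$, for given $c_{i-1}$, gives $O(\log T)$. There are $O(\log^2T)$ scales and $\exp\{O(G_T^3)\}$ matrices. The total is $\exp\{-\sqrt{\log T}+O(G_T^3)\}\to0$. Lemma A.2(iii) completes the proof. $\square$

### A.3 Proofs of the Results of Section 4

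We first prove a general upper bound and a general lower bound. In both, the dependence on $T$ is suppressed.

#### A.3.1 The Upper Bound

**Proposition A.1.** Consider a sequence of processes with changes of profile $\Delta$. Let $w\in\{\pi,\pi/2,\dots\}$, let $c_1<\dots<c_\ell$ be bands with $\ell$ fixed, and let $0<b\le b'$. Suppose that $b\le T^{-\epsilon_0}$, $\|\Delta\|_\infty=O(b')$, and
$$\frac{Twb^p}{\log T}\to\zeta\in(0,\infty),\qquad\frac1{wb'}\int_{\Pi_{c_i}}\Delta\to z_i .$$
Suppose also that $w\to0$ or that the processes are Gaussian. If
$$\mathcal C\zeta\sum_i|z_i|^p>\limsup\frac{\tau\log(1/b)+\sum_i\log d_i}{\log T}, \tag{A.4}$$
then $\mathbb P(\psi^*=1)\to1$. If neither $w\to0$ nor Gaussianity holds, the conclusion is still true with a smaller positive constant in place of $\mathcal C$.

*Proof.* It suffices to prove that every subsequence has a further subsequence along which the conclusion holds.

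*Step 1: the probe.* Put
$$H=(b/2D)^\tau,\qquad\alpha=bH^{\theta'}=2DH^\theta,\qquad\zeta'=(2D)^{2-p}\zeta/(2\pi).$$
Then $THw\alpha^2\sim2\pi\zeta'\log T$. Fix a small $\epsilon>0$, and let $W_i$ be given by Lemma A.3(i) for $z=z_i$.

Fix a small $\varsigma_0>0$ and choose $n$ with $h/H\in[\varsigma_0,2\varsigma_0]$. Along a subsequence, $h/H\to\varsigma$. The pair $(n,w)$ satisfies (3.1), and
$$\frac{nw\alpha^2}{2\pi}\sim\frac{\varsigma\zeta'\log T}J. \tag{A.5}$$
In particular $nw\to\infty$.

Let $\overline W_{ai}$ be the average of $W_i$ over $[a\varsigma,(a+1)\varsigma]$, $a\in\mathbb Z$. Each column sums to zero, and for small $\varsigma_0$ the rows with $|a|\le2$ vanish. Moreover,
$$\varsigma\sum_a\overline W_{ai}^2\le\int W_i^2,\qquad\varsigma^{1+\theta}\|\overline W_{\cdot i}\|_*\le\|W_i\|_\star+\varsigma^\theta\int|W_i| . \tag{A.6}$$
The second bound holds because a Hölder function on a grid extends to $\mathbb R$ with the same constant. Also, $\varsigma\sum_a\overline W_{ai}\rho(x_a)\to\int W_i\rho$ as $\varsigma\to0$, uniformly over $|x_a-a\varsigma|\le3\varsigma$.

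Let $M$ be a fixed rational matrix close to $\bar f^{-2}\sqrt{\zeta'\varsigma}\,\overline W$, with zero column sums and the same zero rows. Assign row $a$ to the blocks $B_{(\lfloor\lambda/h\rfloor+a)J+j}$, $1\le j\le J$. For large $T$ this is a probe. Every block with nonzero weight lies on one side of $\lambda$, at a distance of order $H$ from it.

*Step 2: means and variances.* Put $t_T=b'/b\ge1$. The function $\rho$ is locally Lipschitz away from $0$, so on the blocks with nonzero weight
$$\operatorname{osc}_Bf\le D(h/J)^\theta+C\|\Delta\|_\infty H^{\theta'}/J.$$
The error term in Lemma A.2(ii) is therefore $o(\alpha t_T)$. Since $f$ is bounded, so is $\Delta$, and Assumption 2.2 also gives $\|\Sigma_B\|\le2\pi\bar f+o(1)$.

As $nw\to\infty$, we have $\|F_n*\mathbf 1_{\Pi_c}-\mathbf 1_{\Pi_c}\|_1=o(w)$. So the singular part of $f$ contributes
$$\alpha t_T\,(z_i+o(1))\,\rho((u-\lambda)/H)$$
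to $f_{c_i}(u)$. By (A.3) applied to $g$, the smooth part and the subtracted term in $Z_j$ together cost at most $2Dh^\theta\|M_{\cdot i}\|_*\sim\alpha\varsigma^\theta\|M_{\cdot i}\|_*$ for each band.

Take $\varsigma_0$ small and $M$ close enough to its target. By (A.5) and (A.6), for large $T$ and all $j$,
$$\mathbb E\widetilde Z_j\ge\frac{\zeta'\log T}{\bar f^2J}\Big\{t_T\Big(\sum_iz_i\int W_i\rho-\epsilon\Big)-\sum_i\|W_i\|_\star-\epsilon\Big\}.$$
The coefficient of $t_T$ is positive for small $\epsilon$, by Lemma A.3(i) and (A.4). We may thus replace $t_T$ by $1$; call the resulting bound $\underline m$. Lemma A.2(iv) and independence across slots give
$$\operatorname{Var}\widetilde Z_j\le\frac{\zeta'\log T}{\bar f^2J}\Big(\sum_i\int W_i^2+\epsilon\Big).$$

*Step 3: conclusion.* The function $\chi$ is nondecreasing and $\chi(x)\ge x-x^2/2$. Hence
$$\mathbb E\chi(\widetilde Z_j)\ge\mathbb E\chi(\widetilde Z_j-\mathbb E\widetilde Z_j+\underline m)\ge\underline m-\tfrac12\underline m^2-\tfrac12\operatorname{Var}\widetilde Z_j.$$
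We have $J\underline m^2\to0$ and $\zeta'\kappa_1/(2\bar f^2)=\mathcal C\zeta$. Lemma A.3(i) therefore gives
$$\mathbb E\widetilde\Lambda\ge\Big(\mathcal C\zeta\sum_i|z_i|^p-O(\epsilon)\Big)\log T.$$
Since $\chi$ is Lipschitz, $\operatorname{Var}\widetilde\Lambda=O(\log T)$. Also $\log(1/h)=\tau\log(1/b)+O(1)$. The claim follows from (A.4), Chebyshev's inequality and Lemma A.2(iii).

For the last assertion, use Lemma A.2(i) in place of Lemma A.2(iv). This replaces $\bar f^2$ by a larger constant. $\square$

#### A.3.2 The Lower Bound

**Proposition A.2.** Let $\phi\in C_c^\infty$ be even and nonzero. Let $b=T^{-\mathsf h/\tau+o(1)}$ with $\mathsf h>0$, and let $w=T^{-\mathsf w+o(1)}\le\pi$. Suppose that $bw^{-\gamma}\to0$ and $Twb^p/\log T\to\zeta\in(0,\infty)$. Put
$$\mathcal E=\mathcal C\zeta\int|\phi|^p,\qquad\Delta_\nu(\omega)=b\sum_{\nu'\in\{\pm\nu\}+2\pi\mathbb Z}\phi\big((\omega-\nu')/w\big).$$
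In each of the following cases, every test has total error at least $1-o(1)$, even among Gaussian processes.

(i) The profile is $\Delta_0$, the support of $\phi(\cdot/w)$ stays in a compact subset of $(-\pi,\pi)$, and $\mathcal E<2\mathsf h$. We also allow $w=\pi$ and $\phi=\mathbf 1_{(-1,1]}$, that is, $\Delta_0\equiv b$.

(ii) We have $w\to0$ and $\mathcal E<\mathsf w+\mathsf h/k$. The profiles are $\Delta_{\nu_1}+\dots+\Delta_{\nu_k}$ with $\nu_i\in\mathcal V_i$, where the $\mathcal V_i$ are fixed, disjoint, nondegenerate compact intervals in $(0,\pi)$.

*Proof.* *Step 1: the spectra.* Take $D'<D$ and $f_0<\bar f$ close to $D$ and $\bar f$. Take $\epsilon$ small, with $D'(1+3\epsilon)\le D$, and let $R,r,v$ be as in Lemma A.3(ii). Put
$$H=(b/2D')^\tau,\qquad\alpha=bH^{\theta'}=2D'H^\theta.$$
If $\Delta_0\equiv b$, use the function $r_*(x)$ from that lemma, with no dependence on frequency. The matrices below are then diagonal and the frequency estimates are trivial.

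Fix a large $R'$. The candidate dates are the multiples of $\lceil R'HT\rceil/T$ in $[\eta,1-\eta]$. The candidate frequencies are $0$ in case (i), and the multiples of $\pi/\lfloor\pi/(R'w)\rfloor$ in $[0,\pi]$ in case (ii). A *cell* is a pair $\sigma=(\lambda,\nu)$ of candidates. Define
$$v_\sigma(u,\omega)=\alpha\sum_{\nu'\in\{\pm\nu\}+2\pi\mathbb Z}v\Big(\frac{u-\lambda}H,\frac{\omega-\nu'}w\Big),$$
and define $r_\sigma$ from $r$ in the same way. Distinct cells have disjoint supports. For a set $S$ of at most $k$ cells with a common date $\lambda$, where $k=1$ in case (i), let
$$f_S=f_0+\tfrac12\sum_{\text{all }\sigma}v_\sigma+\sum_{\sigma\in S}r_\sigma .$$

Write $\Delta_S=\sum_{(\lambda,\nu)\in S}\Delta_\nu$. By the definition of $v$, we have $f_S=g_S+\Delta_S(\omega)\rho(u-\lambda)$, where
$$g_S=f_0+\tfrac12\sum_{\sigma\notin S}v_\sigma-\tfrac12\sum_{\sigma\in S}v_\sigma-\Delta_S(\omega)H^{\theta'}\big((1-\Xi_R)\rho\big)\Big(\frac{u-\lambda}H\Big). \tag{A.7}$$

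A signed sum of translates of $v(\cdot,y)$ has $\theta$-seminorm at most $1+\epsilon$ once $R'$ is large. Indeed, two points that lie in different supports are far apart and $v$ is bounded. For any other two points, only one translate contributes. Hence
$$[g_S(\cdot,\omega)]_\theta\le2D'\{(1+\epsilon)/2+\epsilon\}\le D.$$
In particular $f_\emptyset\in\boldsymbol F(\theta,D)$. Also $f_S=f_0+O(\alpha)$ lies in $[0,\bar f]$ for large $T$.

*Step 2: the processes.* Let the $e_i$ be standard normal and let $a_S(u,j)$ be the Fourier coefficients of $\sqrt{f_S(u,\cdot)/f_0}$. Define
$$X_t=\sqrt{2\pi f_0}\sum_ja_S(t/T,j)e_{t-j},$$
and denote the law of the sample by $\mathbb P_S$.

Let $\Phi$ be smooth with support in a fixed compact set, and let $\mathcal F\Phi$ be its Fourier transform. A sum of translates of $\Phi(\cdot/w)$ over $\{\pm\nu\}+2\pi\mathbb Z$ has Fourier coefficients $O(w|\mathcal F\Phi(jw)|)$. The sum over the whole lattice of case (ii) has coefficients $O(|\mathcal F\Phi(jw)|)$, supported on the multiples of an integer of order $1/w$. In both cases the coefficients, weighted by $(1+w|j|)^\gamma$, have a sum that is bounded in terms of finitely many derivatives of $\Phi$.

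Apply this to $v$, to $\phi$, and to the Hölder increments of $v$ in $x$. With hats denoting Fourier coefficients in $\omega$, (A.7) gives
$$\sum_j(1+w|j|)^\gamma\sup_u|\widehat{(f_S-f_0)}(u,j)|\le C\alpha,$$
$$\sum_j\max_{u,u'\in B/T}|\hat f_S(u,j)-\hat f_S(u',j)|\le C\{(n/T)^\theta+\operatorname{osc}_Bf_S\}.$$
The second bound uses $b\operatorname{osc}_B\rho(\cdot-\lambda)\le C\{(n/T)^\theta+\operatorname{osc}_Bf_S\}$ for $S\neq\emptyset$, which holds because $g_S\in\boldsymbol F(\theta,D)$.

Norms of the form $\sum_j(1+w|j|)^\gamma\sup_u|\hat F(u,j)|$, and their unweighted versions, are submultiplicative. By the binomial series, both bounds therefore carry over to $\sqrt{f_S/f_0}-1$. The first gives
$$\sum_j(1+|j|)^\gamma\delta_j\le2\sqrt{\pi f_0}\,\|e_0\|_q\,(1+O(\alpha w^{-\gamma}))\le K.$$

By the Schur test, a matrix $(x(t,t-i))_{t,i}$ has norm at most $\sum_j\sup_t|x(t,j)|$. Compare the filter on $B$ with the filter frozen at $u$. The second bound then gives Assumption 2.2 on $[0,1]$, with a constant in place of $\log T$. Thus $\mathbb P_\emptyset$ belongs to $\mathcal H_0$, and $\mathbb P_S$ has a change with profile $\Delta_S$.

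*Step 3: the covariances.* Divide the data by $\sqrt{2\pi f_0}$. Index matrices by $\mathbb Z\times\mathbb Z$, with zero rows outside $\{1,\dots,T\}$, and let $\mathsf P$ be the projection on these coordinates. The covariance matrix is $\Sigma_S=\mathsf A_S\mathsf A_S^\top$, where $\mathsf A_S=(a_S(t/T,t-i))_{t,i}$ and $\|\mathsf A_S-\mathsf P\|=O(\alpha)$.

Let $\mathsf R_\sigma=(\hat r_\sigma(t/T,t-i)/f_0)_{t,i}$. By Parseval's identity, the $\mathsf R_\sigma$ are orthogonal in the Frobenius inner product. Moreover,
$$\tfrac14\|\mathsf R_\sigma\|_F^2\sim\iota\,\frac{THw\alpha^2}{8\pi f_0^2}\iint r^2,$$
where $\iota=1$ if $\nu=0$ and $\iota=2$ if $0<\nu<\pi$. For the cells used below, this is at most $\mathcal E'\log T$ for large $T$. By our choice of $D',f_0,\epsilon$, the constant $\mathcal E'$ can be taken arbitrarily close to $\iota\mathcal E/2$.

Next we show that $\mathsf R_\sigma$ is almost symmetric. Its entries on the diagonal $t-i=j$ are bounded multiples of $\alpha w\,\mathcal Fr((t/T-\lambda)/H,jw)$, and they are even in $j$. Recall that $r=\phi\,\Xi_R\rho-v$. Here $\Xi_R\rho$ has bounded variation, and the $y$-derivatives of $v$ are $\theta$-Hölder in $x$. Both have compact support. Therefore
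$$\|\mathsf R_\sigma-\mathsf R_\sigma^\top\|_F^2\le C\alpha^2w^2\sum_jTH\Big(\frac{|j|}{TH}\Big)^\theta(1+w|j|)^{-4}\le C\log T\,(THw)^{-\theta}=O(T^{-\epsilon_0}).$$
Since $\mathsf R_\sigma=\mathsf P\mathsf R_\sigma$, it follows that $\|\frac12(\mathsf R_\sigma\mathsf P+\mathsf P\mathsf R_\sigma^\top)-\mathsf R_\sigma\|_F=O(T^{-\epsilon_0})$.

For $S'\subset S$ we have, pointwise,
$$\sqrt{f_S/f_0}-\sqrt{f_{S'}/f_0}=(1+O(\alpha))\sum_{\sigma\in S\setminus S'}\frac{r_\sigma}{2f_0}.$$
By Parseval's identity, $\mathsf A_S-\mathsf A_{S'}$ is within $O(\alpha\sqrt{\log T})$ of $\frac12\sum_{S\setminus S'}\mathsf R_\sigma$ in Frobenius norm. Put $\mathsf B_{S,S'}=\Sigma_{S'}^{-1/2}(\Sigma_S-\Sigma_{S'})\Sigma_{S'}^{-1/2}$. The preceding bounds give
$$\|\mathsf B_{S,S'}\|=O(\alpha),\qquad\Big\|\mathsf B_{S,S'}-\sum_{\sigma\in S\setminus S'}\mathsf R_\sigma\Big\|_F=O(T^{-\epsilon_0}). \tag{A.8}$$

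*Step 4: the mixture.* Let $\mathscr L_S=d\mathbb P_S/d\mathbb P_\emptyset$. If $S_1$ and $S_2$ are disjoint, a Gaussian integral together with (A.8) and orthogonality gives
$$\mathbb E_\emptyset\mathscr L_{S_1}\mathscr L_{S_2}=\det(I-\mathsf B_{S_1,\emptyset}\mathsf B_{S_2,\emptyset})^{-1/2}=1+o(1). \tag{A.9}$$
Here we used $\log\det(I-\mathsf B)=-\operatorname{tr}\mathsf B+O(\|\mathsf B\|_F^2)$ and $\alpha^2\log T\to0$.

Under $\mathbb P_S$, the variable $\log(\mathscr L_S/\mathscr L_{S'})$ has the law of
$$\tfrac12\xi^\top\mathsf B_{S,S'}\xi-\tfrac12\log\det(I+\mathsf B_{S,S'}),$$
where $\xi$ is standard normal. By (A.8), its mean is at most $(1+o(1))|S\setminus S'|\,\mathcal E'\log T$ and its variance is $O(\log T)$. Fix $\mathcal E''>\mathcal E'$ with $\mathcal E''<\mathsf h$ in case (i), and with $\mathcal E''<\mathsf w+\mathsf h/k$ in case (ii). The event
$$\Omega_S=\{\mathscr L_S\le T^{|S\setminus S'|\mathcal E''}\mathscr L_{S'}\text{ for all }S'\subset S\}$$
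then has $\mathbb P_S$-probability tending to one, uniformly in $S$.

Choose $S$ at random. Draw its date uniformly, and in case (ii) draw one candidate frequency uniformly and independently from each $\mathcal V_i$. Let $\overline{\mathscr L}$ and $\widetilde{\mathscr L}$ be the averages over $S$ of $\mathscr L_S$ and $\mathscr L_S\mathbf 1_{\Omega_S}$. Then $\mathbb E_\emptyset\widetilde{\mathscr L}\to1$.

Let $S^*$ be an independent copy of $S$. On $\Omega_S$ we have $\mathscr L_S\le T^{|S\cap S^*|\mathcal E''}\mathscr L_{S\setminus S^*}$. Hence, by (A.9),
$$\mathbb E_\emptyset\widetilde{\mathscr L}^2\le(1+o(1))\,\mathbb E\,T^{|S\cap S^*|\mathcal E''}.$$
In case (i) the last expectation is at most $1+CHT^{\mathcal E''}$. In case (ii) it is at most $1+C\sum_{j=1}^kHw^jT^{j\mathcal E''}$. Both bounds tend to one, because $H=T^{-\mathsf h+o(1)}$.

Thus $\widetilde{\mathscr L}\to1$ in $L^2(\mathbb P_\emptyset)$. Since $\overline{\mathscr L}\ge\widetilde{\mathscr L}$ and $\overline{\mathscr L}$ has mean one, $\overline{\mathscr L}\to1$ in $L^1(\mathbb P_\emptyset)$. The total error of any test is at least $1-\frac12\mathbb E_\emptyset|\overline{\mathscr L}-1|$, which proves the proposition. $\square$

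#### A.3.3 Proof of Theorem 4.1

Let $b=(1\pm\epsilon)b_T(\mu)$ and $w_0=(b/L)^{1/\beta}$. The exponents of $b$ and $w_0$, in the notation of Proposition A.2, are
$$\mathsf h=\frac\tau{p+1/\beta},\qquad\mathsf w=\frac{1/\beta}{p+1/\beta}.$$
The limit $\zeta_0$ of $Tw_0b^p/\log T$ satisfies
$$\mathcal C\zeta_0\kappa_2=(1\pm\epsilon)^{p+1/\beta}\frac\mu{p+1/\beta}. \tag{A.10}$$
For $\mu=\mu_1$, the last fraction equals $\max\{2\mathsf h,\mathsf h+\mathsf w\}$.

*Lower bound.* Take the minus sign, $w=w_0$, and $\phi$ from Lemma A.3(iii). We have $bw_0^{-\gamma}\to0$ because $\gamma<\beta$. The bumps in a profile are separated by distances much larger than $w_0$. The separation argument of Step 1, applied to the highest derivative, therefore gives $[\Delta]_\beta\le bw_0^{-\beta}=L$. Also $\|\Delta\|_\infty\ge b$. By (A.10), Proposition A.2(i) applies if $\mathsf h\ge\mathsf w$. Otherwise Proposition A.2(ii) applies with $k=1$.

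*Upper bound.* Take the plus sign. By Theorem 3.1, it suffices to show that every sequence of alternatives has a subsequence along which the power tends to one. Let $b'=\|\Delta\|_\infty=|\Delta(\omega_T)|$ with $\omega_T\in[0,\pi]$.

The functions $\Delta(\omega_T+w_0\,\cdot)/b'$ are bounded by one and have $\beta$-seminorm at most one. Along a subsequence they converge locally uniformly to some $\phi$ with $|\phi(0)|=1$ and $[\phi]_\beta\le1$. Hence $\int|\phi|^p\ge\kappa_2$.

Choose a dyadic width $w$ for which $w/w_0$ converges to a small positive number. Passing to a further subsequence, there are two cases.

* *The distance from $\omega_T$ to $\{0,\pi\}$, divided by $w_0$, diverges.* Use the consecutive bands that cover $[\omega_T-Rw_0,\omega_T+Rw_0]$. Then $\sum_i\log d_i\le\log(1/w)+O(1)$. For large $R$ and small $w/w_0$, the left side of (A.4) is a Riemann sum that is at least $\mathcal C\zeta_0\kappa_2$, up to an arbitrarily small error. By (A.10), it exceeds $\mathsf h+\mathsf w$.

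* *This ratio stays bounded.* Recenter at the nearby endpoint. The limit $\phi$ is then even and attains modulus one, so $\int_0^\infty|\phi|^p\ge\kappa_2/2$. Use the consecutive bands within $Rw_0$ of the endpoint. Now $\sum_i\log d_i=O(1)$, and by (A.10) the left side of (A.4) can be made larger than $\mathsf h$.

In both cases Proposition A.1 completes the proof. $\square$

#### A.3.4 Proof of Theorem 4.2

Use (A.10) with $\mu=\tau/k+1/\beta$, so that $\mu/(p+1/\beta)=\mathsf w+\mathsf h/k$. The lower bound follows from Proposition A.2(ii), with $\phi$ from Lemma A.3(iii) and intervals $\mathcal V_i\subset[\eta,\pi-\eta]$ that are at least $\eta$ apart.

For the upper bound, Theorem 4.1 applies along any subsequence on which $\|\Delta\|_\infty\ge2b_T(\mu_1)$. Otherwise $\|\Delta\|_\infty=O(b)$, and we take $b'=b$. Rescale the profile around each of the $k$ frequencies and pass to a subsequence. Each limit has modulus at least one at the origin and $\beta$-seminorm at most one, so the integral of its $p$th power is at least $\kappa_2$.

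Cover the $k$ neighborhoods by bands as in the previous proof. Then $\sum_i\log d_i\le k\log(1/w)+O(1)$. Condition (A.4) reduces to $k\,\mathcal C\zeta_0\kappa_2>\mathsf h+k\mathsf w$, which holds by (A.10). $\square$

#### A.3.5 Proof of Theorem 4.3

Let $b=(1\pm\epsilon)b_T^{\rm band}$. Then $\mathsf h=(1-\mathsf w)/(2\theta+1)$, and
$$\frac{\mathcal C\,Tw_Tb^p}{\log T}\to(1\pm\epsilon)^p(\mathsf h+\mathsf w).$$
The restriction on $\mathsf w$ gives $bw_T^{-\gamma}\to0$.

For the lower bound when $w_T\to0$, apply Proposition A.2(ii) with $k=1$ and $w=w_T$. Take $0\le\phi\le1$ equal to one on $[-1/2,1/2]$, with slightly larger support. When $w_T<\pi$ is constant, apply Proposition A.2(i) with $0\le\phi\le1$ equal to one on $[-1,1]$ and slightly larger support. When $w_T=\pi$, use the constant profile.

For the upper bound, let $b'$ be the infimum of $|\Delta|$ on the changed interval, so that $b'\ge b$ and $\|\Delta\|_\infty\le b'/\eta$. Take a dyadic width $w$ that is a small fraction of $w_T$, and use all the bands contained in the interval. They cover all but an arbitrarily small proportion of it. Along a subsequence $|z_i|\ge1$ for every $i$, and $\sum_i\log d_i\le\log(1/w)+O(1)$. Thus (A.4) holds. Proposition A.1 gives (i) and the Gaussian statement in (ii), and its last assertion gives the remaining statement in (ii). $\square$
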